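\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}

\begin{document}
\title[Bistable fronts in the SKT model]
{Existence and nonexistence of bistable traveling fronts in the SKT model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under strong competition, the Lotka-Volterra system with linear diffusion
always has a traveling front joining its two stable states. This paper asks
whether such a front survives the addition of cross-diffusion. The first
result gives a front for all bistable kinetics when one species
cross-diffuses at a rate below an explicit bound. The second result answers
the general question negatively: on an open set of coefficients there is no
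front of any speed, monotone or not. The counterexamples come arbitrarily
close to the bound in the first result, so the constant in that bound is
optimal.
\end{abstract}

\keywords{cross-diffusion, competition model, bistable traveling fronts,
nonexistence, continuation, singular limit}
\maketitle

\section{Introduction}
We study traveling waves of the following model for two competing species:
\begin{equation}\label{para}
\begin{cases}
u_t=[(d_1+a_{11}u+a_{12}v)u]_{xx}+u(a_1-b_1u-c_1v)
&\mbox{in}\ \R\times(0,\infty),\\
v_t=[(d_2+a_{21}u+a_{22}v)v]_{xx}+v(a_2-b_2u-c_2v)
&\mbox{in}\ \R\times(0,\infty).
\end{cases}
\end{equation}
Here $u$ and $v$ are population densities. The positive constants $d_i$ and
$a_i$ are the rates of random dispersal and of growth, and the positive
constants $b_i$ and $c_i$ measure competition. The constants $a_{ij}\ge0$
describe dispersal caused by crowding, either within a species
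({\it self-diffusion}, $i=j$) or by its competitor ({\it cross-diffusion},
$i\ne j$). The system was introduced by Shigesada, Kawasaki and Teramoto
\cite{SKT} and is known as the SKT model. We always assume the strong
competition condition
\begin{equation}\label{strong}
\frac{b_1}{b_2}<\frac{a_1}{a_2}<\frac{c_1}{c_2},
\end{equation}
under which $E_u:=(a_1/b_1,0)$ and $E_v:=(0,a_2/c_2)$ are both stable.

A solution that depends only on $\xi=x-ct$ satisfies
\begin{equation}\label{TW}
\begin{cases}
[(d_1+a_{11}u+a_{12}v)u]''+cu'+u(a_1-b_1u-c_1v)=0&\mbox{in}\ \R,\\
[(d_2+a_{21}u+a_{22}v)v]''+cv'+v(a_2-b_2u-c_2v)=0&\mbox{in}\ \R.
\end{cases}
\end{equation}
A bounded nonnegative $C^2$ solution of \eqref{TW} will be called a
{\it profile} with speed $c\in\R$. A {\it front} is a profile such that
$$
(u,v)(-\infty)=E_v,\qquad (u,v)(\infty)=E_u.
$$
No monotonicity is required, and the opposite orientation is obtained by
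reflection. A front represents a steadily moving border between the two
territories. The species $v$ advances if $c>0$.

For linear diffusion, fronts were constructed by Gardner \cite{Ga} and by
Conley and Gardner \cite{CG}. The results of Kan-on \cite{Ka} and of Kan-on
and Fang \cite{KF} give the following statement.

\begin{lem}\label{classical}
If all $a_{ij}$ vanish, then there is a front with $u$ increasing and $v$
decreasing. Among such monotone fronts, the speed is unique and the profile
is unique up to translation. Zero is an algebraically simple eigenvalue of
the linearization of \eqref{TW} at this front in the space of bounded
uniformly continuous functions.
\end{lem}

We refer to \cite{Ke, MXZ} for recent work on the sign of this speed. Much
less is known for nonlinear diffusion, because cross-diffusion destroys the
comparison principle. The implicit function theorem yields fronts when the
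$a_{ij}$ are small, with a smallness condition that is not explicit and
depends on the other coefficients. Fronts with transition layers have been
obtained by singular perturbation when one diffusion rate is small
\cite{WZ1, WZ2}. Girardin and Hilhorst \cite{GH} studied the segregation
limit of fronts for a class of strongly coupled competition systems that
contains the SKT model. They assumed that fronts exist, posed their existence
as an open problem, and remarked that it might fail in full generality.

Our aim is to show that existence does fail, already for \eqref{para}, and to
find how much cross-diffusion this takes. The first main result concerns the
triangular model
\begin{equation}\label{tri}
a_{11}=a_{21}=a_{22}=0.
\end{equation}
It gives a front whenever
\begin{equation}\label{cond}
d_2+a_{12}\frac{a_2}{c_2}\le d_1,
\end{equation}
with no further restriction on the kinetics (Theorem \ref{exthm}). The second
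main result gives coefficients for which there is no front, and this
nonexistence persists under perturbation of all twelve coefficients
(Theorem \ref{nonthm}). The ratio of the two sides of \eqref{cond} can be
arbitrarily close to $1$ in these examples (Corollary \ref{sharp}).

For existence we use continuation from linear diffusion, in the spirit of
\cite{Ga}. We keep track of the monotonicity of $v$ alone. It is preserved
because the terms containing $c$ cancel when a suitable sum of the two
equations is integrated between two points of the nullcline of $v$. Sums of
the equations were used for a different purpose in the N-barrier method of
Chen and Hung \cite{CH}.

For nonexistence we let $v$ react quickly and diffuse slowly. Then $v$ forms
thin layers, across which $(d_1+a_{12}v)u$ is nearly constant. This structure
is familiar from the stationary problem \cite{MNTT}. The obstruction depends
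on the speed. If $c\le0$, the quantity $(d_1+a_{12}v)u$ grows without bound
after leaving $E_v$. If $c$ is large, it never reaches its value at $E_u$.
For the remaining speeds, the last layer must be followed by a region in
which $u$ is overcrowded and dies faster than diffusion can replace it.

Section 2 states the main results. Section 3 collects a priori estimates.
Existence is proved in Section 4 and nonexistence in Section 5. We write
$\|\cdot\|$ for the supremum norm on $\R$, and we do not relabel
subsequences.

\section{Main results}
We begin with existence.

\begin{thm}\label{exthm}
Assume \eqref{strong}, \eqref{tri} and \eqref{cond}. Then \eqref{TW} has a
front satisfying $u>0$ and $v'<0$ in $\R$.
\end{thm}

To state the second result we normalize the triangular model. Put
$A=a_1/a_2$, $B=b_1/b_2$ and $C=c_1/c_2$. Measure $u$ and $v$ in the units
$a_2/b_2$ and $a_2/c_2$, and measure $t$ and $x^2$ in the unit
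$1/(a_2(C-B))$. Then \eqref{TW} with \eqref{tri} becomes
\begin{equation}\label{N}
\begin{cases}
[(\delta+\alpha v)u]''+cu'+uF=0,\qquad &F:=\gamma f+v^*-v,\\
\e v''+cv'+\sigma vf=0, &f:=1-u-v,
\end{cases}
\end{equation}
where $v^*:=1-\theta$ and
$$
\delta=d_1,\quad \e=d_2,\quad \alpha=\frac{a_{12}a_2}{c_2},\quad
\gamma=\frac{B}{C-B},\quad \sigma=\frac1{C-B},\quad
\theta=\frac{C-A}{C-B}.
$$
Conversely, \eqref{N} is a case of \eqref{TW} satisfying \eqref{strong} for
all $\gamma,\sigma>0$ and $\theta\in(0,1)$. Its equilibria are $(0,0)$,
$E_v=(0,1)$, $E^*:=(\theta,v^*)$ and $E_u=(\bar u,0)$, where
$\bar u:=1+v^*/\gamma$. Condition \eqref{cond} reads $\e+\alpha\le\delta$.

\begin{thm}\label{nonthm}
Let $\alpha=1$ and $4/5\le\theta<\delta<1$. There are positive numbers
$\gamma_0$, $\Lambda_0(\gamma)$ and $\e_0(\gamma,\Lambda)$, which also depend
on $\delta$ and $\theta$, with the following property. If
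$$
\gamma\ge\gamma_0,\qquad \Lambda\ge\Lambda_0(\gamma),\qquad
0<\e<\e_0(\gamma,\Lambda),\qquad \sigma=\Lambda/\e,
$$
then \eqref{N} has no front for any $c\in\R$. The same is true of every
system \eqref{TW} whose twelve coefficients are sufficiently close to those
of this system.
\end{thm}

Taking $\delta$ close to $1$ and $\e$ small, we obtain the following.

\begin{cor}\label{sharp}
There is a nonempty open set of positive coefficients satisfying
\eqref{strong} for which \eqref{TW} has no front. Moreover, Theorem
\ref{exthm} becomes false if $d_1$ in \eqref{cond} is replaced by $kd_1$ for
any constant $k>1$.
\end{cor}

The competition in Theorem \ref{nonthm} is close to neutral, in the sense
that $C/B=1+1/\gamma$. The theorem therefore says nothing about the limit of
large interspecific competition studied in \cite{GH}. We also do not decide
whether a front always exists in the range $\delta-\e<\alpha\le\delta$.

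\section{A priori estimates}
\subsection{Bounds for profiles and speeds}
Put $\mu_i:=d_i+a_{i1}u+a_{i2}v$. As is usual for this model (see, e.g.,
\cite{LN}), we work with $P:=\mu_1u$ and $Q:=\mu_2v$. We also set
$$
I:=P'+cu,\qquad J:=Q'+cv,
$$
so that
$$
I'=-u(a_1-b_1u-c_1v),\qquad J'=-v(a_2-b_2u-c_2v).
$$
The Jacobian of $(u,v)\mapsto(P,Q)$ is at least $d_1d_2$ for $u,v\ge0$. Hence
\eqref{TW} is an analytic first order system for $(u,v,I,J)$. We use the
following elementary facts.

\begin{enumerate}[(a)]
\item Every unit interval contains a point at which $|P'|\le\|P\|$, and
similarly for $Q$. Thus $I$, $J$ and all derivatives of a profile are
bounded. If the speeds and coefficients converge, then translates of
uniformly bounded profiles have a subsequence converging in
$C^\infty_{\rm loc}$ to a profile.
\item Each component of a profile is positive or identically zero. Indeed,
$(P,I)$ solves a linear system and vanishes at any zero of $u$, and likewise
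for $(Q,J)$.
\item The linearizations at $E_u$ and $E_v$ are block triangular. For every
$c$, each has two positive and two negative eigenvalues.
\item The eigenvalues at the origin solve $d_i\lambda^2+c\lambda+a_i=0$. For
$c>0$ the origin is therefore a sink, and its basin contains a fixed ball for
all nearby speeds and coefficients. Consequently, if a limit of translates of
fronts has positive speed, then it does not tend to $(0,0)$ as
$\xi\to\infty$.
\end{enumerate}

\begin{lem}\label{bound}
Every profile satisfies
$$
\|P\|\le\Bigl(d_1+a_{11}\frac{a_1}{b_1}+a_{12}\|v\|\Bigr)\frac{a_1}{b_1},
\qquad
\|Q\|\le\Bigl(d_2+a_{21}\|u\|+a_{22}\frac{a_2}{c_2}\Bigr)\frac{a_2}{c_2}.
$$
In particular, profiles of \eqref{N} satisfy $v\le1$ and
$P\le(\delta+\alpha)\bar u$.
\end{lem}

\begin{proof}
By symmetry it suffices to treat $P$. After reflecting and passing to a limit
of translates, we may assume that $c\ge0$ and $P(0)=\|P\|$. It is enough to
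prove $u(0)\le a_1/b_1$. If $c=0$, this follows from $P''(0)\le0$.

Let $c>0$ and suppose that $u(0)>m>a_1/b_1$. Then $I(0)=cu(0)>cm$ and
$$
\int_0^\xi(cu-I)=P(0)-P(\xi)\ge0\quad\mbox{for}\ \xi>0.
$$
As long as $I\ge cm$ on $[0,\xi]$, the mean of $u$ over $[0,\xi]$ is thus at
least $m$. Jensen's inequality then gives
$$
I(\xi)-I(0)\ge\int_0^\xi u(b_1u-a_1)\ge m(b_1m-a_1)\xi.
$$
Hence this inequality holds for all $\xi>0$, which contradicts (a).
\end{proof}

The next bound is an analogue of the one given by the KPP speed.

\begin{lem}\label{speed}
The speed of a front satisfies
$-2\sqrt{a_1\|\mu_1\|}\le c\le2\sqrt{a_2\|\mu_2\|}$.
\end{lem}

\begin{proof}
Suppose that $c>2\sqrt{a_2\|\mu_2\|}$. The function $r:=J/Q$ satisfies
$$
r'\ge\frac{cr-a_2}{\mu_2}-r^2,
$$
so $r'>0$ wherever $r=r_0:=c/(2\|\mu_2\|)$. For large $\xi$ we have $r<0$,
because $J(\infty)=0$ and $J'>0$ there. Therefore $r<r_0$ in $\R$, and
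$Q'/Q=r-c/\mu_2<-r_0$. Then $Q$ is unbounded as $\xi\to-\infty$, a
contradiction. The lower bound is proved symmetrically.
\end{proof}

\subsection{An identity for the triangular model}
For \eqref{N} we write
$$
\mu:=\delta+\alpha v,\qquad \phi(v):=(\delta+\alpha v)(1-v),\qquad
\Lambda:=\e\sigma.
$$
Then
\begin{equation}\label{PI}
P'=I-cu,\qquad I'=-uF,\qquad f=\frac{\phi(v)-P}{\mu}.
\end{equation}
The following identity is a traveling wave version of the classical
computation with a Volterra type Lyapunov function.

\begin{lem}\label{identity}
For a profile of \eqref{N} with $v>0$, put $y:=\e v'/v$ and
$\Theta:=I-(\gamma/\sigma)(1-v)y$. Then $|y|\le|c|+\sqrt{\Lambda\|f\|}$ and
\begin{equation}\label{Theta}
\Theta'=\gamma f^2+u(v-v^*)+\frac\gamma\Lambda\bigl(y^2+c(1-v)y\bigr).
\end{equation}
\end{lem}

\begin{proof}
We have $\e y'=-y^2-cy-\Lambda f$. If the bound failed at some point, then
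$y$ would blow up at a finite distance from it. The same equation gives
$$
\e[(1-v)y]'=-y^2-c(1-v)y-\Lambda(1-v)f.
$$
Since $u=1-v-f$, we also have $I'=\gamma f^2-\gamma(1-v)f+u(v-v^*)$.
Combining these two equalities yields \eqref{Theta}.
\end{proof}

\begin{lem}\label{extinct}
If a profile of \eqref{N} satisfies $\sup v<1$ and $\inf F>0$ on some
interval $[\xi_0,\infty)$, then it tends to $(0,0)$ as $\xi\to\infty$.
\end{lem}

\begin{proof}
Since $I$ is bounded and $I'=-uF$, the function $u$ is integrable near
$\infty$. Being uniformly continuous, it tends to $0$. Then $f$ is eventually
bounded below by a positive constant, and the same argument applies to
$J'=-\sigma vf$.
\end{proof}

\section{Existence of fronts}
In this section $\delta,\e,\gamma,\sigma,\theta$ are fixed, and $\alpha$
varies in $[0,\bar\alpha]$, where $\bar\alpha\le\delta-\e$. Let $\mathcal S$
be the set of all $(\alpha,c,u,v)$ such that $(u,v)$ is a front of \eqref{N}
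with $v'<0$ and $v(0)=1/2$. Convergence of fronts means uniform convergence
on $\R$ together with two derivatives.

\subsection{Monotonicity of $v$}
\begin{lem}\label{strict}
If a front of \eqref{N} satisfies $v'\le0$ in $\R$, then $v'<0$ in $\R$.
\end{lem}

\begin{proof}
Put $N:=P'+\e v'-cf$. Adding the two equations of \eqref{N}, we get
\begin{equation}\label{sum}
N'=-(\gamma u+\sigma v)f+u(v-v^*).
\end{equation}
At a zero of $f$,
\begin{equation}\label{Nzero}
N=-\mu f'-(\delta-\alpha-\e+2\alpha v)v'\ge-\mu f'.
\end{equation}

Suppose that $v'(\xi_0)=0$. The function $e^{c\xi/\e}v'$ has a maximum at
$\xi_0$, and its derivative has the sign of $-f$. The zeros of $f$ are
isolated, since $f$ is analytic and $f(\infty)<0$. Hence $f$ changes sign
from negative to positive at $\xi_0$, and $N(\xi_0)=-\mu f'(\xi_0)\le0$.

If $v(\xi_0)\ge v^*$, let $(\xi_1,\xi_0)$ be the maximal interval on which
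$f<0$. There $N'>0$ by \eqref{sum}. If $\xi_1$ is finite, then $N(\xi_1)\ge0$
by \eqref{Nzero}; otherwise we use $N(-\infty)=0$. In both cases
$N(\xi_0)>0$, a contradiction.

If $v(\xi_0)<v^*$, let $(\xi_0,\xi_2)$ be the maximal interval on which
$f>0$. It is bounded, and $N'<0$ on it. Thus $N(\xi_2)<0$. This contradicts
\eqref{Nzero}, because $f'(\xi_2)\le0$.
\end{proof}

The next lemma prevents a sequence of fronts from splitting at $E^*$.

\begin{lem}\label{nosplit}
Let $c\ge0$. No profile of \eqref{N} with monotone $v$ tends to $E^*$ at
$-\infty$ and to $E_u$ or $E_v$ at $\infty$.
\end{lem}

\begin{proof}
Suppose that there is such a profile. By analyticity $v$ is strictly
monotone. Let $\tau=\pm1$ be the sign of $v-v^*$, so that $\tau y\ge0$. All
derivatives of $v$ tend to $0$ at $-\infty$. The Landau-Kolmogorov
inequalities on $(-\infty,\xi]$ give
$$
|v^{(j)}(\xi)|^2\le C_j\,|v(\xi)-v^*|\sup_{(-\infty,\xi]}|v^{(2j)}|
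\qquad(j=1,2).
$$
By the second equation of \eqref{N}, it follows that $f^2+y^2=o(|v-v^*|)$ as
$\xi\to-\infty$. Hence \eqref{Theta} gives $\tau\Theta'>0$ near $-\infty$.
Since $\Theta(-\infty)=c\theta$ and $\tau(I-\Theta)\ge0$, we have
$\tau(I-c\theta)>0$ on a maximal interval $(-\infty,T)$.

With $P_*:=\phi(v^*)=P(-\infty)$, we compute
$$
(P-P_*)'+\frac c\mu(P-P_*)=I-c\theta+\frac{c\alpha\theta}{\mu}(v-v^*).
$$
Therefore $\tau(P-P_*)>0$ on $(-\infty,T)$. The function $\phi$ is decreasing
on $[0,1]$, because $\alpha\le\delta$. By \eqref{PI} we obtain $\tau f<0$,
$\tau F<0$ and $\tau I'>0$ on $(-\infty,T)$. Thus $T=\infty$ and
$\tau(I(\infty)-c\theta)>0$. However, $I(\infty)=0$ if $\tau=1$, and
$I(\infty)=c\bar u\ge c\theta$ if $\tau=-1$.
\end{proof}

\subsection{Continuation from linear diffusion}
\begin{lem}\label{compact}
The set $\mathcal S$ is compact.
\end{lem}

\begin{proof}
Take $(\alpha_n,c_n,u_n,v_n)\in\mathcal S$. By Lemmas \ref{bound} and
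\ref{speed}, the fronts are uniformly bounded, and we may assume
$\alpha_n\to\alpha$ and $c_n\to c$. Let $\mathcal L$ be the set of all
subsequential $C^\infty_{\rm loc}$ limits of translates of $(u_n,v_n)$. It is
closed and invariant under translation, and its elements are profiles with
$v'\le0$.

First, $(0,0)\notin\mathcal L$. For $c>0$ this is (d). Suppose that $c\le0$
and $(u_n,v_n)(\xi_n+\cdot)\to(0,0)$. By the bound on $y$, a subsequence of
$v_n(\xi_n+\cdot)/v_n(\xi_n)$ converges to a positive nonincreasing solution
of $\e w''+cw'+\sigma w=0$ in $\R$. Then $w''<0$ in $\R$, which is
impossible for a positive function.

Next let $(u,v)\in\mathcal L$ have constant $v$. If $v>0$, then $f=0$, and so
$(u,v)$ is $E_v$ or $E^*$. If $v=0$, then $\inf u>0$ by (b) and the previous
paragraph. The maximum principle for
$\delta u''+cu'+\gamma u(\bar u-u)=0$ now gives $u=\bar u$. It follows that
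every element of $\mathcal L$ tends to one of $E_v$, $E^*$, $E_u$ at each end
of $\R$.

If $c\ge0$, translate so that $v_n(0)=v^*/2$. The limit tends to $E_u$ at
$\infty$, and by Lemma \ref{nosplit} it tends to $E_v$ at $-\infty$. If
$c<0$, translate so that $v_n(0)=(1+v^*)/2$, and apply Lemma \ref{nosplit} to
the reflected limit. In both cases the limit is a front, and $v'<0$ by Lemma
\ref{strict}.

For any $\xi_n\to\infty$, monotonicity gives $v_n(\xi_n+\cdot)\to0$, and
hence $(u_n,v_n)(\xi_n+\cdot)\to E_u$. The analogous statement holds at
$-\infty$. The convergence is therefore uniform on $\R$, together with
derivatives. Since $v'<0$, the shifts that restore the normalization
$v_n(0)=1/2$ converge as well.
\end{proof}

\begin{lem}\label{open}
The set $\mathcal S$ is relatively open among all real solutions of \eqref{N}
with limits $E_v$ at $-\infty$ and $E_u$ at $\infty$ and with $v(0)=1/2$.
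\end{lem}

\begin{proof}
Fix an element of $\mathcal S$ and a large $L$, and consider a sufficiently
close solution. On $[-L,L]$ it satisfies $u>0$, $v>0$ and $v'<0$. On
$[L,\infty)$ we have $u>0$ and $f<0$, so the maximum principle gives $v>0$
and $v'<0$.

On $(-\infty,-L]$ we have $v>0$, and $(P,I)$ is a bounded nonzero solution of
$$
P'=I-\frac c\mu P,\qquad I'=-\frac F\mu P.
$$
The matrix of this system is uniformly close to a constant matrix with
eigenvalues $\lambda_-<0<\lambda_+$. By the roughness of exponential
dichotomies, $(P,I)$ stays in a narrow cone around the unstable eigenvector.
Hence $P>0$, and $P'/P$ is close to $\lambda_+$. The function $\psi:=v'$
satisfies
$$
\e\psi''+c\psi'+\sigma\Bigl(f-v+\frac{\alpha uv}\mu\Bigr)\psi
=\frac{\sigma vP'}{\mu}>0\quad\mbox{on}\ (-\infty,-L].
$$
The coefficient of $\psi$ is negative, $\psi(-\infty)=0$ and $\psi(-L)<0$.
Therefore $\psi<0$.
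\end{proof}

\begin{proof}[Proof of Theorem \ref{exthm}]
We first show that $u$ is increasing for every element of $\mathcal S$ with
$\alpha=0$. Otherwise, let $(\xi_1,\xi_2)$ be a maximal interval on which
$u'<0$. It is bounded, because $0<u\le\bar u$. At its endpoints
$F(\xi_1)\ge0\ge F(\xi_2)$, whereas $F'=-\gamma u'-(\gamma+1)v'>0$ inside.
This is a contradiction. By Lemmas \ref{classical} and \ref{strict},
$\mathcal S$ thus has exactly one element with $\alpha=0$. Denote its profile
by $w_0$. It remains to find an element with $\alpha=\bar\alpha$ when
$\bar\alpha>0$.

Let $X_k$ be the space of $C^k$ maps $\R\to\R^2$ that vanish at $\pm\infty$
together with their derivatives up to order $k$. Define
$$
\mathcal F:[0,\bar\alpha]\times\R\times X_2\to X_0\times\R
$$
by sending $(\alpha,c,\varphi)$ to the pair consisting of the left-hand side
of \eqref{N} at $w_0+\varphi$ and the number $\varphi_2(0)$. This map is
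smooth. We regard $\mathcal S$ as a subset of $\mathcal F^{-1}(0)$. Near
$\mathcal S$, the derivative $\mathcal F_{(c,\varphi)}$ is Fredholm of index
zero, since the limiting systems at $\pm\infty$ are hyperbolic and have the
same number of unstable eigenvalues; see (c) and \cite{Pa}. At the element
with $\alpha=0$ this derivative is injective, by the algebraic simplicity in
Lemma \ref{classical}. Hence it is invertible there.

Fredholm maps are locally proper. By Lemmas \ref{compact} and \ref{open},
there is an open neighborhood $\mathcal O$ of $\mathcal S$ such that
$\mathcal F$ is proper on $\overline{\mathcal O}$ and has no zeros in
$\overline{\mathcal O}\setminus\mathcal S$. Suppose that $\mathcal S$ does
not meet $\{\alpha=\bar\alpha\}$. Then we may assume the same of
$\overline{\mathcal O}$. The Sard-Smale theorem \cite{Sm} provides regular
values $z$ arbitrarily close to $0$. For such $z$, the set
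$\mathcal F^{-1}(z)\cap\mathcal O$ is a compact one-dimensional manifold. Its
boundary lies in $\{\alpha=0\}$ and consists of exactly one point. No such
manifold exists, and the theorem follows.
\end{proof}

\section{Nonexistence of fronts}
In this section $\alpha=1$, $4/5\le\theta<\delta<1$, $\gamma\ge1$ and
$\sigma=\Lambda/\e$. We consider only profiles of \eqref{N} with
\begin{equation}\label{range}
-4\sqrt\gamma\le c\le2\sqrt\Lambda.
\end{equation}
The letter $K$ denotes constants that depend only on
$(\delta,\theta,\gamma,\Lambda)$. By Lemmas \ref{bound} and \ref{identity}
and the argument in (a), every such profile with $v>0$ satisfies
\begin{equation}\label{unif}
u\le3,\quad P\le3,\quad v\le1,\quad |P'|+|I|+|I'|+|y|\le K,\quad
|\Theta-I|\le K\e.
\end{equation}
On the nullcline $f=0$ we have $P=p(u)$, where
$$
p(s):=s(1+\delta-s)=\phi(1-s).
$$
The function $p$ increases on $[0,(1+\delta)/2]$ to its maximum
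$\hat p:=(1+\delta)^2/4$, and $p(\delta)=p(1)=\delta$. We fix
$$
\beta:=\frac{\theta+\delta}2,\qquad c_*:=(\beta-\theta)^{-1/2}.
$$

\subsection{The layer equation}
Fix $\gamma$ and $\Lambda$. By a {\it singular sequence} with limit speed $c$
we mean a sequence of profiles $(u_n,v_n)$ with $v_n>0$, with
$\e=\e_n\to0$, and with speeds $c_n\to c$. For any points $\xi_n$, it follows
from \eqref{unif} that, along a subsequence, $P_n(\xi_n)\to q$ and
$v_n(\xi_n+\e_n\zeta)\to V(\zeta)$ in $C^2_{\rm loc}$. The limit satisfies
$0\le V\le1$ and
\begin{equation}\label{layer}
\ddot V+c\dot V+\Lambda g(V,q)=0\quad\mbox{in}\ \R,\qquad
g(V,q):=\frac{V(\phi(V)-q)}{\delta+V}.
\end{equation}
Put
$$
W(V,q):=\int_0^Vg(s,q)\,ds,\qquad H:=\frac{\dot V^2}{2\Lambda}+W(V,q).
$$
Then $\dot H=-c\dot V^2/\Lambda$. If $c>0$, then $V$ converges to zeros of
$g(\cdot,q)$ at $\pm\infty$, and these zeros differ unless $V$ is constant.

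For $0\le q<\hat p$, let $h(q)>(1-\delta)/2$ be the largest zero of
$g(\cdot,q)$. If $q\le\delta$, then $g>0$ on $(0,h(q))$. If $q>\delta$, then
$g$ has exactly one zero in $(0,h(q))$, where it changes sign from negative
to positive. The function $\omega(q):=W(h(q),q)$ is continuous and
decreasing, and $\omega(\delta)>0$. We fix $\kappa>0$, depending only on
$\delta$, such that
$$
q^\sharp:=\delta+4\kappa<\hat p,\qquad \omega(q^\sharp)>0.
$$

\begin{lem}\label{layerlem}
Let $0<c\le c_*$, $\Lambda>c_*^2/\omega(q^\sharp)^2$ and
$0<\nu<(1-\delta)/2$. Suppose that a solution $0\le V\le1$ of \eqref{layer}
with $q\ge0$ satisfies $V(0)=\nu$, and that $V\le\nu$ and $H\ge0$ on
$[0,\infty)$. Then $q>q^\sharp$.
\end{lem}

\begin{proof}
Suppose that $q\le q^\sharp$. Since $W<0$ at the middle zero of $g$, when
there is one, we have $V(\infty)=0$. As $V$ is not constant, it follows that
$H>0$, $V(-\infty)=h(q)$ and $H<\omega(q)$. The last inequality gives
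$V<h(q)$ in $\R$.

At a critical point of $V$ we have $W>0$, hence $g>0$ and $\ddot V<0$. Thus
$V$ has no local minimum. Since $V<V(-\infty)$, it is decreasing. Moreover,
$g\le1/4$ implies $\dot V^2\le2\Lambda(\omega(q)-W)\le\Lambda$. Therefore
$$
\omega(q^\sharp)\le\omega(q)=\frac c\Lambda\int_\R\dot V^2
\le\frac{c_*}{\sqrt\Lambda},
$$
contrary to the assumption on $\Lambda$.
\end{proof}

\subsection{Choice of the parameters}
\begin{lem}\label{lower}
There are positive numbers $\eta$, $\gamma_1$ and $p_\pm$, depending only on
$(\delta,\theta)$, such that $p_->p(1/2)$, $p_+=p_-+1/25$, and the following
holds. If $\gamma\ge\gamma_1$ and $\gamma c^2\le4\eta\Lambda$, then every
profile with $v>0$ satisfies
\begin{enumerate}[{\rm(i)}]
\item $\Theta'\ge-1/4$ everywhere;
\item $\Theta'\ge0$ where $P\notin(p_-,p_+)$;
\item $\Theta'\ge1/9$ where $p(1/5)\le P\le p(1/2)$;
\item $\Theta'\ge(u+f^2)/4$ where $P\le p(1/4)$.
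\end{enumerate}
\end{lem}

\begin{proof}
We have $\hat p-p(\theta)=((1+\delta)/2-\theta)^2<1/25$. Choose
$\eta\in(0,10^{-3})$ so small that $\theta_1:=\theta/(1+3\eta)$ also
satisfies $\hat p-p(\theta_1)<1/25$. Let $(p_-,p_+)$ be an interval of length
$1/25$ containing $[p(\theta_1),\hat p]$. Then $p_->3/4>p(1/2)$.

The last term of \eqref{Theta} is at least
$-\eta(1-v)^2\ge-2\eta(u^2+f^2)$. Also,
$$
u(v-v^*)=u(\theta-u)-uf\ge u(\theta-u)-\eta u^2-\frac{f^2}{4\eta}.
$$
For large $\gamma$ it follows that
\begin{equation}\label{rho}
\Theta'\ge\frac\gamma2f^2+\rho(u),\qquad \rho(u):=u(\theta-u)-3\eta u^2.
\end{equation}
Consider the following compact subsets of the rectangle $[0,3]\times[0,1]$
in the $(u,v)$-plane:
\begin{gather*}
\{\rho\le-1/4\},\qquad \{u\ge\theta_1,\ P\notin(p_-,p_+)\},\\
\{\rho\le1/9,\ p(1/5)\le P\le p(1/2)\}.
\end{gather*}
None of them meets the segment $f=0$, on which $0\le u\le1$ and $P=p(u)$.
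Indeed, on this segment $\rho\ge-1/5-3\eta$; the inequality $u\ge\theta_1$
implies $p(\theta_1)\le P\le\hat p$; and $p(1/5)\le P\le p(1/2)$ implies
$1/5\le u\le1/2$, so that $\rho\ge3/25-\eta>1/9$.

Hence $|f|$ has a positive lower bound on the three sets, and \eqref{rho}
gives (i)--(iii) for large $\gamma$. Finally, $P\le p(1/4)$ implies
$u\le p(1/4)/\delta<1/2$. Then $\rho\ge u/4$, which gives (iv).
\end{proof}

We now fix the constants. Put $M:=10+6c_*$, and choose
$\gamma_0\ge\max\{1,\gamma_1\}$ such that
\begin{equation}\label{gamma0}
\kappa\Bigl(\frac{\gamma_0\kappa}2-1\Bigr)>M^2.
\end{equation}
Given $\gamma\ge\gamma_0$, choose $\Lambda_0>c_*^2/\omega(q^\sharp)^2$ such
that $4\eta\Lambda_0\ge\gamma\max\{16\gamma,(c_*+1)^2\}$, and let
$\Lambda\ge\Lambda_0$. Then Lemma \ref{lower} applies to all speeds in
$[-4\sqrt\gamma,c_*+1]$.

Next choose $\delta<q_1<q_2<\delta\bar u$. Since
$F=\gamma(\bar u-u)-(\gamma+1)v$, there are $k>0$ and
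$0<\nu<\min\{\kappa,(1-\delta)/2\}$, independent of $\e$, such that for
$0\le v\le\nu$,
\begin{equation}\label{nu}
F\ge k\ \ \mbox{if}\ P\le q_2,\qquad f\le-k\ \ \mbox{if}\ P\ge q_1,\qquad
\frac{q_2}{\delta+\nu}>\frac{q_1}\delta.
\end{equation}

\subsection{Nonpositive speeds}
\begin{lem}\label{caseA}
There is no singular sequence with limit speed $c\le0$ that consists of
nonconstant profiles tending to $E_v$ at $-\infty$.
\end{lem}

\begin{proof}
Suppose that there is one, and let $n$ be large. Note that
$\Theta_n(-\infty)=0$. If $P_n<p(1/4)$ in $\R$, then $u_n+f_n^2$ is
integrable by Lemma \ref{lower} (iv). The profile then tends to $E_v$ at
$\infty$ as well, so $\Theta_n(\infty)=0$ and $u_n=f_n=0$, which is excluded.
Hence we may translate so that $0$ is the first point at which $P_n=p(1/4)$.
Then $\Theta_n(0)\ge0$.

By \eqref{unif}, a subsequence of $(P_n,I_n,\Theta_n)$ converges locally
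uniformly to $(P,I,I)$, where $P$ and $I$ are bounded Lipschitz functions. We
have $P(0)=p(1/4)$, $I(0)\ge0$ and
\begin{equation}\label{Pprime}
I+\frac{|c|P}{1+\delta}\le P'\le I+\frac{|c|P}\delta\quad\mbox{a.e.}
\end{equation}
By Lemma \ref{lower}, almost everywhere we have $I'\ge-1/4$; $I'\ge0$ if
$P\notin[p_-,p_+]$; and $I'\ge1/9$ if $p(1/5)<P<p(1/2)$.

In particular, $I>0$ on a maximal interval $(0,T)$, and $P$ is strictly
increasing there. If $P<p_-$ on all of $(0,T)$, then $I$ is nondecreasing, so
$T=\infty$ and $P$ is unbounded. Thus $P(t)=p_-$ for some $t\in(0,T)$. Since
$p(1/2)-p(1/4)\ge1/4$, the upper bound in \eqref{Pprime} gives
$$
\frac{I(t)^2}2+\frac{|c|p_-}\delta I(t)\ge\int_0^tI'P'\ge\frac1{36}.
$$
Put $R:=I^2/2+|c|p_-I/(1+\delta)$. Since $\delta/(1+\delta)\ge4/9$, we get
$R(t)\ge1/81$.

On $(t,T)$, the lower bound in \eqref{Pprime} shows that $R'\ge-P'/4$ where
$P\le p_+$, while $R'\ge0$ where $P>p_+$. Therefore
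$$
R\ge\frac1{81}-\frac1{100}>0\quad\mbox{on}\ (t,T).
$$
Hence $I$ has a positive lower bound on $(t,T)$. It follows that $T=\infty$
and that $P$ is unbounded, a contradiction.
\end{proof}

\subsection{Positive speeds}
\begin{lem}\label{caseB}
Consider a singular sequence with limit speed $c\in(0,c_*]$ such that
$v_n(0)=\nu$ and $v_n\le\nu$ on $[0,\infty)$. Then $(u_n,v_n)(\infty)=(0,0)$
for all large $n$.
\end{lem}

\begin{proof}
Otherwise we pass to a subsequence in which no profile tends to $(0,0)$ and
$0<c_n\le c_*+1$. We omit the index $n$ where no confusion can arise.

We first claim that $P'(t)>0$ at every $t\ge0$ with $P(t)\le q_1$. By
\eqref{nu} and Lemma \ref{extinct}, $P$ exceeds $q_2$ at arbitrarily large
points. Let $t'>t$ be the first point with $P(t')=q_2$. Then $P'(t')\ge0$,
and $I$ is nonincreasing on $[t,t']$. Hence
$I(t)\ge I(t')\ge c_nq_2/(\delta+\nu)$, and
$$
P'(t)=I(t)-c_nu(t)\ge
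c_n\Bigl(\frac{q_2}{\delta+\nu}-\frac{q_1}\delta\Bigr)>0.
$$
Consequently there is $t_0\ge0$ such that $P'>0$ on $[0,t_0)$ and $P\ge q_1$
on $[t_0,\infty)$.

On the latter interval $f\le-k$. Integrating the second equation of
\eqref{N} and using \eqref{unif}, we find $\int_{t_0}^\infty v\le K\e_n$. In
particular, $v$ and $v'$ tend to $0$ at $\infty$. The function
$$
H_n:=\frac{(\e_nv')^2}{2\Lambda}+W(v,P)
$$
therefore satisfies $H_n(\infty)=0$, and
$$
H_n'=-\frac{c_n\e_n}\Lambda(v')^2+W_q(v,P)P',\qquad -v\le W_q\le0.
$$
Thus $H_n'\le0$ on $[0,t_0)$ and $H_n'\le Kv$ on $[t_0,\infty)$. It follows
that $H_n\ge-K\e_n$ on $[0,\infty)$. Lemma \ref{layerlem} applies to the
layer limit with $\xi_n=0$. Along a subsequence we obtain
\begin{equation}\label{high}
P_n(0)>q^\sharp=\delta+4\kappa.
\end{equation}

Next we bound $I$ independently of $\gamma$. For any $\xi$, each of the
intervals $[\xi-1,\xi]$ and $[\xi,\xi+1]$ contains a point at which
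$|P'|\le3$, and hence $|I|\le3+3c_n$. Lemma \ref{lower} (i) and \eqref{unif}
then give $|I(\xi)|\le4+3c_n$ for large $n$. Therefore $|I|\le M$ and
$|P'|\le M$ in $\R$.

By \eqref{high}, we have $P\ge\delta+2\kappa$ on $[0,2\kappa/M]$. Since
$v\le\kappa$ there, it follows that $u\ge1$ and $f\le-\kappa/2$. Thus
$I'=-uF\ge\gamma\kappa/2-1$ on this interval, and
$$
2M\ge\frac{2\kappa}M\Bigl(\frac{\gamma\kappa}2-1\Bigr).
$$
This contradicts \eqref{gamma0}.
\end{proof}

\begin{lem}\label{caseC}
Consider a singular sequence with limit speed $c>c_*$ such that
$v_n(0)=1-\beta$ and $v_n\ge1-\beta$ on $(-\infty,0]$. Then
$(u_n,v_n)(\infty)=(0,0)$ for all large $n$.
\end{lem}

\begin{proof}
It suffices to treat a subsequence along which $(P_n,I_n)\to(P,I)$ locally
uniformly. Fix $\xi<0$. Any layer limit with $\xi_n=\xi$ satisfies
$V\ge1-\beta$ in $\R$. Since $\phi$ is strictly decreasing on $[1-\beta,1]$,
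the two limits of $V$ coincide. Thus $V$ is constant, and $\phi(V)=P(\xi)$.
It follows that $P(\xi)=p(s(\xi))$ for a unique $s(\xi)\in[0,\beta]$, and
that $(u_n,v_n)(\xi)\to(s(\xi),1-s(\xi))$.

By dominated convergence in \eqref{PI},
$$
P'=I-cs,\qquad I'=s(\theta-s)\qquad\mbox{on}\ (-\infty,0).
$$
Hence
$$
P''+\frac c{p'(s)}P'=s(\theta-s),\qquad 0<p'(s)\le2,\qquad
|s(\theta-s)|\le\frac14.
$$
As $P'$ is bounded, integration from $-\infty$ gives $|P'|\le1/(2c)$. In
other words, $|I/c-s|\le1/(2c^2)$.

Suppose that $I/c>\theta+1/(2c^2)$ at some point. Then $s>\theta$ and $I'<0$
there. These inequalities persist to the left of that point, with $s-\theta$
bounded away from zero. This makes $I$ unbounded. Therefore
$I/c\le\theta+1/(2c^2)$ and $s\le\theta+1/c^2<\beta$ on $(-\infty,0)$. For
large $n$ we conclude that
$$
P_n(0)<p(\beta),\qquad I_n(0)<c_n\beta,\qquad v_n'(0)\le0.
$$

By concavity, $\phi\ge\min\{\delta,p(\beta)\}=p(\beta)$ on $[0,1-\beta]$.
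Thus, as long as $P_n<p(\beta)$ and $v_n\le1-\beta$, we have $f_n>0$ and
$F_n\ge\beta-\theta$. Then $e^{c_n\xi/\e_n}v_n'$ is strictly decreasing and
$I_n$ is nonincreasing, so that $v_n'<0$ and $I_n<c_n\beta$ for $\xi>0$. At a
first point with $P_n=p(\beta)$ we would have $u_n\ge\beta$, and hence
$P_n'=I_n-c_nu_n<0$. This is impossible. Consequently $v_n\le1-\beta$ and
$F_n\ge\beta-\theta$ on $[0,\infty)$, and Lemma \ref{extinct} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonthm}]
Let $\gamma\ge\gamma_0$ and $\Lambda\ge\Lambda_0$, and suppose that no $\e_0$
has the required property. Then there are $\e_n\to0$ such that, for each $n$,
the coefficients of \eqref{N} with $\e=\e_n$ are the limit of a sequence of
coefficients for which \eqref{TW} has a front. This sequence may be constant.

Fix $n$. Along the corresponding sequence, $a_{11}$, $a_{21}$ and $a_{22}$
tend to $0$. Since $d_1\|u\|\le\|P\|$ and $d_2\|v\|\le\|Q\|$, Lemma
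\ref{bound} shows that the fronts are uniformly bounded and that
$\limsup\|v\|\le1$. By Lemma \ref{speed}, we may assume that their speeds
converge to a number $c_n$ satisfying \eqref{range}. Translating the fronts
in three ways and passing to limits, we obtain three profiles of \eqref{N}
with $\e=\e_n$ and with the same speed $c_n$.

\begin{enumerate}[(1)]
\item Place $\xi=0$ at the first exit from a small ball in phase space around
the hyperbolic equilibrium $E_v$. The limit is nonconstant and stays in the
ball for $\xi\le0$. Hence it tends to $E_v$ at $-\infty$.
\item Place $\xi=0$ at the last point where $v=\nu$. The limit satisfies
$v(0)=\nu$, and $v\le\nu$ on $[0,\infty)$.
\item Place $\xi=0$ at the first point where $v=1-\beta$. The limit satisfies
$v(0)=1-\beta$, and $v\ge1-\beta$ on $(-\infty,0]$.
\end{enumerate}

All three profiles have $v>0$ by (b). If $c_n>0$, then none of them tends to
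$(0,0)$ at $\infty$, by (d).

Finally, pass to a subsequence with $c_n\to c$. If $c\le0$, the profiles (1)
contradict Lemma \ref{caseA}. If $0<c\le c_*$, the profiles (2) contradict
Lemma \ref{caseB}. If $c>c_*$, the profiles (3) contradict Lemma \ref{caseC}.
This proves the theorem.
\end{proof}

\end{document}
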